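\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Uniform Hankel asymptotics and the ratio of the two smallest eigenvalues in the Laguerre Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atkin, Charlier and Zohren expressed the law of the ratio of the two smallest LUE eigenvalues through a Hankel determinant $Z_{n,\alpha}(y;r)$, and found its leading asymptotics in three regimes near the hard edge. We prove an expansion to all orders in $1/n$ which is uniform over the whole range $y>0$, $r\ge1$. It holds more generally for regular one-cut potentials and any number of algebraic singularities behind the hard edge. We also show that the coupled Painlev\'e V boundary value problem describing the leading term has a unique solution if and only if $\alpha\neq0$. As an application, the density of the ratio converges with relative error $O(n^{-2})$, uniformly in $r$, and this rate is optimal.
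\end{abstract}

\section{Introduction and main results}

Fix $\alpha>-1$. The eigenvalues of the $n\times n$ Laguerre Unitary Ensemble (LUE) have a density on $(0,\infty)^n$ proportional to $\Delta_n(\lambda)^2\prod_i\lambda_i^\alpha e^{-n\lambda_i}$, where $\Delta_n$ is the Vandermonde determinant. Let $Q_{n,\alpha}(r)$ be the probability that the second smallest eigenvalue exceeds $r$ times the smallest. Fixing the position of the smallest one leads to the Hankel determinant
\[
Z_{n,\alpha}(y;r)=\frac1{n!}\int_{(ry,\infty)^n}\Delta_n(\lambda)^2\prod_{i=1}^n(\lambda_i-y)^2\lambda_i^\alpha e^{-n\lambda_i}\,d\lambda_i .
\]
Its value at $y=0$ is the LUE partition function $\widehat Z_{n,\alpha+2}$.

\subsection*{Some known results}

Tracy and Widom \cite{TW} described $F_\alpha(x)=\lim_n\mathbb P(4n^2\lambda_{\min}>x)$ by a Painlev\'e V transcendent. The main theorem of Atkin, Charlier and Zohren \cite[Theorem 1.1]{ACZ} gives the analogous approximation of $\log\big(Z_{n,\alpha}(s/4n^2;r)/\widehat Z_{n,\alpha+2}\big)$ by
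\[
I(s;r)=-\frac14\int_0^s\big(q_1^2(x;r)+rq_2^2(x;r)\big)\log\frac sx\,dx .
\]
Their error is $O(1/n)$ if $(s,r)$ stays in a compact subset of $(0,\infty)\times(1,\infty)$ or if $rs\to0$. It is $O((rs)^2/n)$ if $rs/n\to0$ and $(r-1)s\to\infty$.

To write the equations for $q_1,q_2$, put $q_0^2=1-q_1^2-q_2^2$ and
\[
\mathcal P_j=\frac{x(xq_j')'}{q_j}+\frac{z_jx}4+\frac{\nu_j^2}{4q_j^4},\qquad (z_0,z_1,z_2)=(0,1,r),\quad(\nu_0,\nu_1,\nu_2)=(\alpha,2,0).
\]
The coupled Painlev\'e V system of \cite{ACZ} is
\begin{equation}\label{PV}
q_jq_0^4(\mathcal P_j-\mathcal P_0)=0,\qquad j=1,2,
\end{equation}
where $q_0^4\mathcal P_0$ is read as $\frac x2q_0^2(x(q_0^2)')'-\frac{x^2}4((q_0^2)')^2+\frac{\alpha^2}4$. The functions $q_1^2,q_2^2$ are real analytic on $(0,\infty)$, and for fixed $r>1$ they satisfy
\begin{equation}\label{BC}
\begin{aligned}
q_1^2&=\frac2{\alpha+2}+O(x),& q_2^2&=(1-r^{-1})^2J_{\alpha+2}(\sqrt{rx})^2(1+O(x)),&&x\to0,\\
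q_1^2&=\frac2{\sqrt{(r-1)x}}+O(x^{-1}),& q_0^2&=\frac\alpha{\sqrt{rx}}+O(x^{-1}),&&x\to\infty.
\end{aligned}
\end{equation}
The same paper proves that $Q_\alpha(r)=\lim_nQ_{n,\alpha}(r)$ exists, without a rate. It leaves open whether \eqref{PV}--\eqref{BC} determine $q_1^2,q_2^2$, and how $Q_\alpha$ behaves as $r\to1$ and $r\to\infty$ \cite[Remarks 1.2 and 1.6]{ACZ}.

Another formula for $Q_\alpha$ is in \cite{CD}, and the limiting joint law of the two smallest eigenvalues is in \cite{FH,FW}. Nishigaki \cite{Ni} studies a related ratio in the Jacobi ensemble. At a fixed value of the scaled variable, finite size corrections for the smallest eigenvalue are known to second order \cite{Bo,FT} and to all orders \cite{LMZ}; see also \cite{FRS}.

Uniform asymptotics for a singularity that approaches the support were obtained for Toeplitz determinants in \cite{CIK}, and for Hankel determinants with a hard edge in \cite{ZXZ,CCF}. The closest of these results is that of Chen, Chen and Fan \cite{CCF}. In the notation of Theorem \ref{general} below, it concerns the Laguerre potential with $m=2$, $t_1=0$ and $t_2=O(1/n)$, and has a relative error $O(n^{-1/2})$ in the logarithm. Differential equations for several singularities are derived in \cite{ML}.

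\subsection*{Statement of results}

\noindent\textbf{Asymptotics for the Hankel determinants.} Set $L=4n+2\alpha+4$ and
\[
t_1=\frac{(r-1)ny}L,\qquad t_2=\frac{rny}L,\qquad \kappa_j=\sqrt{\frac{t_j}{1+t_j}},\qquad p_i=2\kappa_1^i+\alpha\kappa_2^i .
\]
Define $\hat s,\hat r$ by $(\hat r-1)\hat s=L^2\kappa_1^2$ and $\hat r\hat s=L^2\kappa_2^2$. The function $I$ extends continuously to $r=1$, by \eqref{ident} below.

\begin{theorem}\label{main}
As $n\to\infty$, uniformly for all $y>0$ and $r\ge1$,
\[
\log\frac{Z_{n,\alpha}(y;r)}{\widehat Z_{n,\alpha+2}}=I(\hat s;\hat r)+\frac{\hat r\hat s}4-n^2ry+2e_n(t_1)+\alpha e_n(t_2)+\frac{6p_1-p_3-4p_1^3}{24L}+O(n^{-2}),
\]
where, with $A=\alpha+2$ and $\kappa=\sqrt{t/(1+t)}$,
\begin{equation}\label{eLag}
e_n(t)=\frac L2\Big(\artanh\kappa+\frac\kappa{1+\kappa}-2\kappa\Big)-\frac A2\log(1+t).
\end{equation}
The expansion continues to all orders with the same uniformity, as in \eqref{expansion}.
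\end{theorem}

This is a special case of a universal statement. Let $V$ be real analytic on $[0,\infty)$, with $V(x)/\log x\to\infty$ as $x\to\infty$. Assume that its equilibrium measure is $d\mu=\varrho(x)\sqrt{(1-x)/x}\,dx$ on $[0,1]$, with $\varrho$ analytic and positive on $[0,1]$. Assume also that $2\int\log|x-u|\,d\mu(u)-V(x)$, which equals a constant $\ell$ on $[0,1]$, is smaller than $\ell$ on $(1,\infty)$.

Fix real numbers $a_1,\dots,a_m$ with $a_1+\dots+a_j>-1$ for every $j$, and put
\[
A=\sum_ja_j,\qquad N=n+\frac A2,\qquad L=2\pi\varrho(0)N .
\]
For $0\le t_1\le\dots\le t_m$, let $H_n(t)$ be the $n\times n$ Hankel determinant of the weight
\[
w(x)=e^{-NV(x)}\prod_{j=1}^m(x+t_j)^{a_j},\qquad x>0.
\]
Write $\kappa_j=\sqrt{t_j/(1+t_j)}$, $p_i=\sum_ja_j\kappa_j^i$, $\bk=(L\kappa_1,\dots,L\kappa_m)$, and
\[
e_n(t)=N\int\log\Big(1+\frac tx\Big)d\mu(x)-\frac A2\log(1+t)-L\sqrt{\frac t{1+t}} .
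\]

\begin{theorem}\label{general}
There is a positive continuous function $\tau=\tau_{(a_1,\dots,a_m)}$ on $\{0\le k_1\le\dots\le k_m\}$, independent of $V$, such that for every $K\ge1$,
\begin{equation}\label{expansion}
\log\frac{H_n(t)}{H_n(0)}=\log\tau(\bk)+\sum_{j=1}^ma_je_n(t_j)+\sum_{l=1}^{K-1}\frac{T_l}{L^l}+O(n^{-K}),
\end{equation}
uniformly for all $0\le t_1\le\dots\le t_m<\infty$. Each $T_l$ is a polynomial in $p_1,p_3,\dots$ whose coefficients are bounded continuous functions of $\bk$ alone. In particular,
\[
T_1=\frac{\varrho(0)}{24\varrho(1)}\Big[\Big(6+\frac{3\varrho'(1)}{\varrho(1)}\Big)p_1-p_3-4p_1^3\Big].
\]
Moreover,
\begin{equation}\label{ident}
e^{I(s;r)}=e^{-rs/4}\,\tau_{(2,\alpha)}\big(\sqrt{(r-1)s},\sqrt{rs}\big),\qquad F_\alpha(x)=e^{-x/4}\tau_{(\alpha)}(\sqrt x).
\end{equation}
\end{theorem}

The function $\tau$ is defined in \eqref{taudef}. The proof gives a recursive construction of every $T_l$, but we evaluate only $T_1$.

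\begin{corollary}\label{cor}
(i) With $L=4n+2\alpha+4$ and $s=nLy$, uniformly for $y>0$ and $r\ge1$,
\[
\log\frac{Z_{n,\alpha}(y;r)}{\widehat Z_{n,\alpha+2}}=I(s;r)+ny+O\Big(\frac{(1+rs)^{3/2}}{n^2}\Big).
\]
(ii) Let $k_1=\sqrt{(r-1)s}$ and $k_2=\sqrt{rs}$. As $rs\to\infty$, uniformly for $r\ge1$,
\begin{align*}
I(s;r)={}&-\frac{k_2^2}4+\alpha k_2-\frac{\alpha^2}2\log k_2-2\alpha\log\frac{k_1+k_2}2\\
&+\log\big(\mathrm I_0(k_1)^2-\mathrm I_1(k_1)^2\big)+\log\frac{G(\alpha+3)}{(2\pi)^{\alpha/2}}+O(k_2^{-1}),
\end{align*}
where $\mathrm I_0,\mathrm I_1$ are modified Bessel functions and $G$ is the Barnes function.
\end{corollary}

\begin{remark}
Part (ii) sharpens \cite[Corollary 1.5]{ACZ}, where the error is $O(\log s)$ and $r$ lies in a compact subset of $(1,\infty)$. When $rs$ is bounded, the limits $r\to1$ and $r\to\infty$ follow from \eqref{ident} by continuity. For example, $I(x/r;r)\to\log F_{\alpha+2}(x)$ as $r\to\infty$.
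\end{remark}

\noindent\textbf{Uniqueness for the coupled Painlev\'e V system.} By a solution we mean a pair $q_1^2,q_2^2$ of real analytic functions on $(0,\infty)$ that satisfies \eqref{PV} wherever $q_1q_2\ne0$. We make no assumption on their signs.

\begin{theorem}\label{unique}
Let $r>1$ and $\alpha>-1$. If $\alpha\ne0$, then \eqref{PV}--\eqref{BC} has exactly one solution. If $\alpha=0$, it has infinitely many.
\end{theorem}

\noindent\textbf{The distribution of the ratio.} Let $c_\alpha^{-1}=4^{2\alpha+4}\prod_{j=1}^4\Gamma(\alpha+j)$. For $0<s<x$ and $0\le u\le1$, put
\begin{align*}
\mathfrak p(s,x)&=c_\alpha(sx)^\alpha(x-s)^2e^{-x/4}\tau_{(2,2,\alpha)}(0,\sqrt{x-s},\sqrt x),\\
\Theta(u)&=c_\alpha\int_0^\infty x^{2\alpha+3}e^{-x/4}\tau_{(2,2,\alpha)}\big(0,\sqrt{(1-u)x},\sqrt x\big)\,dx .
\end{align*}

\begin{theorem}\label{ratio}
The function $\Theta$ is positive and continuous on $[0,1]$, and uniformly for $r>1$,
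\begin{equation}\label{dens}
-Q_{n,\alpha}'(r)=\frac{(r-1)^2}{r^{\alpha+4}}\,\Theta(1/r)\,\big(1+O(n^{-2})\big).
\end{equation}
Hence $Q_{n,\alpha}/Q_\alpha$ and $(1-Q_{n,\alpha})/(1-Q_\alpha)$ are both $1+O(n^{-2})$, uniformly in $r$, and
\[
1-Q_\alpha(r)\sim\frac{\Theta(1)}3(r-1)^3\quad(r\to1),\qquad Q_\alpha(r)\sim\frac{\Theta(0)}{\alpha+1}r^{-\alpha-1}\quad(r\to\infty).
\]
The rate is optimal at every $r>1$:
\begin{equation}\label{second}
\lim_{n\to\infty}n^2\big(Q_{n,\alpha}(r)-Q_\alpha(r)\big)=\frac{r(r-1)}{48}\int_0^\infty s^2\,\mathfrak p(s,rs)\,ds>0 .
\end{equation}
\end{theorem}

\subsection*{Outline}

Section \ref{s:diff} gives a differential identity. Section \ref{s:model} solves a model Riemann--Hilbert (RH) problem on a compact parameter space, in which the singularities may merge with each other, with the edge, or with infinity. This replaces the division into regimes. In Section \ref{s:sd} we apply the Deift--Zhou method \cite{DKMVZ}, with a Szeg\H o function as in \cite{KMVV}. We use a shrinking disc at the hard edge and improve the matching by rational corrections, a device related to that of \cite{BL}. Sections \ref{s:proof}--\ref{s:ratio} prove the theorems.

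\section{Differential identity for $H_n$}\label{s:diff}

Let $t_1>0$, and let $Y$ be the Fokas--Its--Kitaev matrix \cite{FIK} for $w$. It is analytic off $[0,\infty)$, has the jump $Y_+=Y_-\smat1w01$, is $O(\log|z|)$ at $0$, and equals $(I+O(1/z))z^{n\sigma_3}$ at infinity. Here and below $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\begin{lemma}\label{diff}
We have $\partial_{t_j}\log H_n=-a_j(Y^{-1}\partial_zY)_{11}(-t_j)$.
\end{lemma}

\begin{proof}
By the Christoffel--Darboux formula, the one-point function of the ensemble with weight $w$ is $\rho_n=\frac w{2\pi i}(Y^{-1}Y')_{21}$. The function $(Y^{-1}Y')_{11}$ vanishes at infinity and has the additive jump $-2\pi i\rho_n$, so it equals $\int\rho_n(x)(z-x)^{-1}dx$. On the other hand, $\partial_{t_j}\log H_n=a_j\int\rho_n(x)(x+t_j)^{-1}dx$.
\end{proof}

\section{A model Riemann--Hilbert problem}\label{s:model}

Let $\mathcal K=\{0\le k_1\le\dots\le k_m\le\infty\}$, a compact set. For $\bk\in\mathcal K$ and $k=\sqrt{-\zeta}$ with $\operatorname{Re}k>0$, put
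\[
w_0=\prod_j\Big(\frac{\zeta+k_j^2}{(1+k_j)^2}\Big)^{a_j},\quad
\mathsf F_0=e^k\prod_j\Big(\frac{k+k_j}{1+k_j}\Big)^{-a_j},\quad
\Lambda_0=w_0\mathsf F_0^2=e^{2k}\prod_j\Big(\frac{k_j-k}{k_j+k}\Big)^{a_j}.
\]
Factors with $k_j=\infty$ are equal to $1$. The powers in $w_0$ and $\mathsf F_0$ are principal, and they fix the branch of $\Lambda_0$. We have $\mathsf F_{0,+}\mathsf F_{0,-}w_0=1$ on $(0,\infty)$. Also $\Lambda_0^{-1}=O(e^{-2\operatorname{Re}k})$ for $|\arg\zeta|\le\pi/2$, uniformly in $\bk$.

Choose $\gamma\in(0,1)$ such that all partial sums $A_j=a_1+\dots+a_j$ are at least $-(1+\gamma)/2$. For $0<x\le3$, the numbers $u_j=\min(1,x+k_j^2)$ are nondecreasing in $j$. With $u_{m+1}=1$ we obtain, uniformly in $\bk$,
\begin{equation}\label{wbound}
w_0(x)\asymp\prod_j(u_j/u_{j+1})^{A_j}\le u_1^{-(1+\gamma)/2}=O(x^{-(1+\gamma)/2}).
\end{equation}
Let $\mathcal C(\zeta)=\frac1{2\pi i}\int_0^3\frac{w_0(x)}{x-\zeta}dx$. Let $\mathcal L_0=\smat10{\mp\Lambda_0^{-1}}1$ for $0<\pm\arg\zeta<\pi/3$, and $\mathcal L_0=I$ elsewhere. We also use
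\[
U=\frac1{\sqrt{2i}}\mat1{-i}1i,\qquad U\sigma_2=\sigma_3U,\quad U\sigma_3=\sigma_1U,\quad U\sigma_1=\sigma_2U .
\]

\subsubsection*{RH problem for $X$}
\begin{itemize}
\item[(a)] $X$ is analytic in $\C\setminus[0,\infty)$, and $X_+=X_-\smat1{w_0}01$ on $(0,\infty)$.
\item[(b)] $X\smat1{-\mathcal C}01$ is analytic in $|\zeta|<3$.
\item[(c)] If $\Psi=X\mathsf F_0^{-\sigma_3}\mathcal L_0$ and $\widehat\Psi=\Psi U^{-1}k^{\sigma_3/2}$, then $\widehat\Psi=I+O(1/\zeta)$ as $\zeta\to\infty$.
\end{itemize}
The matrix $\Psi$ has the jump $i\sigma_2$ on $(0,\infty)$, as does $k^{-\sigma_3/2}U$. On the rays $\arg\zeta=\pm\pi/3$, oriented outwards, it has the jump $\smat10{\Lambda_0^{-1}}1$. For exponents $(2,\alpha)$ this is a renormalised form of the model problem of \cite{ACZ}.

For real $k>0$, define
\[
\omega_0(k)=(\Psi^{-1}\partial_k\Psi)_{11},\qquad \Pi(k)=k\Psi\sigma_3\Psi^{-1},
\]
\begin{equation}\label{chi}
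\chi(k)=(X^{-1}\partial_kX)_{11}=1-\sum_j\frac{a_j}{k+k_j}+\omega_0(k).
\end{equation}

\begin{lemma}\label{model}
For every $\bk\in\mathcal K$ the problem has a unique solution, which has determinant one and depends continuously on $\bk$. The following hold uniformly on $\mathcal K$.

(i) As $\zeta\to\infty$, $\widehat\Psi\sim I+\sum_{i\ge1}\Psi_i(\bk)k^{-2i}$, with continuous coefficients. As $k\to+\infty$, $\omega_0$ has an expansion in $k^{-2},k^{-4},\dots$, and $\Pi$ has one in $k^2,1,k^{-2},\dots$

(ii) For $0<k\le1$, both $\Pi(k)$ and $\chi(k)$ are $O(k^{-\gamma})$.
\end{lemma}

\begin{proof}
Consider the function equal to $X\smat1{-\mathcal C}01$ for $|\zeta|<2$ and to $\widehat\Psi$ for $|\zeta|>2$. It solves an equivalent normalised RH problem on a fixed contour, made of the circle and the parts of the two rays outside it. The jumps have determinant one, are piecewise analytic in fixed neighbourhoods of the arcs, satisfy the cyclic condition at the two junctions, and tend to $I$ like $e^{-c|\zeta|^{1/2}}$. By \eqref{wbound} and dominated convergence they are continuous in $\bk\in\mathcal K$. The associated singular integral operator on $L^2$ is therefore Fredholm of index zero \cite{Zh,DKMVZ} and norm continuous in $\bk$.

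An element of its kernel gives a row $(f,g)$ that satisfies (a) and (b), with $f/\mathsf F_0$ and $g\mathsf F_0$ both $O(|\zeta|^{-3/4})$. The function $f$ is entire. The product $\overline{f(\bar\zeta)}g(\zeta)$ is $O(|\zeta|^{-3/2})$ and has the additive jump $|f|^2w_0$. Integration over large circles gives $\int_0^\infty|f|^2w_0=0$, so $f=0$. Then $g$ is entire, has polynomial growth, and tends to zero along the negative axis. Hence $g=0$.

The operator is thus invertible for each $\bk$. Its inverse is continuous in $\bk$, and bounded because $\mathcal K$ is compact. The determinant is one by Liouville's theorem. Expanding the Cauchy integral for the solution gives the series for $\widehat\Psi$, which may be differentiated termwise. These estimates hold up to the contour, since the contour can be moved slightly. The rest of (i) follows from
\[
\omega_0=\frac12\Tr\Big[\widehat\Psi^{-1}\partial_k\widehat\Psi\mat0{1/k}k0\Big],\qquad \Pi=\widehat\Psi\mat01{k^2}0\widehat\Psi^{-1}.
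\]
For (ii), the analytic matrix in (b) and its derivative are bounded in $|\zeta|\le1$, and $\mathcal C(-k^2)=O(k^{-1-\gamma})$ by \eqref{wbound}. Now use $\Pi=kX\sigma_3X^{-1}$ and $\chi=-2k(X^{-1}\partial_\zeta X)_{11}$.
\end{proof}

In particular $\chi(k;\bk)=O(1+k^{-\gamma})$ for all $k>0$. For finite $\bk$ we may therefore define a continuous function by
\begin{equation}\label{taudef}
\log\tau(\bk)=\sum_ja_j\int_0^1k_j\,\chi(\sigma k_j;\sigma\bk)\,d\sigma ,
\end{equation}
where terms with $k_j=0$ are zero. It satisfies $\log\tau(\bk)=O(1+k_m)$.

\section{Steepest descent analysis of $Y$}\label{s:sd}

All estimates in this section are uniform for $0<t_1\le\dots\le t_m<\infty$.

\subsection{Normalisation and opening of the lenses}

The variable $\kappa=\sqrt{z/(z-1)}$ maps the complement of $[0,1]$ in the sphere onto $\operatorname{Re}\kappa>0$. It sends $(-\infty,0)$ to $(0,1)$ and $-t_j$ to $\kappa_j$. Let $g(z)=\int\log(x-z)\,d\mu(x)$ and
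\begin{equation}\label{F}
\mathsf F=e^{N(g-\ell/2)}(1-z)^{-A/2}\prod_j\Big(\frac{(1-\kappa_j^2)^{1/2}}{\kappa+\kappa_j}\Big)^{a_j},\qquad\Lambda=w\mathsf F^2 .
\end{equation}
Since $N-A/2=n$, the function $\mathsf F$ is analytic off $[0,1]$ and behaves like a multiple of $z^n$ at infinity. From $z+t_j=(1-z)(\kappa_j^2-\kappa^2)/(1-\kappa_j^2)$ and the variational equality, $\mathsf F_+\mathsf F_-w=1$ on $(0,1)$. Near $[0,1)$ and near $1$ we have, respectively,
\[
\Lambda=e^{2L\psi}\prod_j\Big(\frac{\kappa_j-\kappa}{\kappa_j+\kappa}\Big)^{a_j},\qquad \Lambda=e^{-2L\tilde\psi+2\tilde h}.
\]
Here, with $z(u)=u^2/(u^2-1)$,
\begin{align*}
\psi&=\int_0^\kappa\frac{\varrho(z(u))\,du}{\varrho(0)(1-u^2)^2}=\kappa+O(\kappa^3),\\
\tilde\psi&=\int_\kappa^\infty\frac{\varrho(z(u))\,du}{\varrho(0)(1-u^2)^2}=\frac{c_0}{\kappa^3}\Big(1+\frac{c_1}{\kappa^2}+\cdots\Big),\qquad c_0=\frac{\varrho(1)}{3\varrho(0)},\quad5c_1=6+\frac{3\varrho'(1)}{\varrho(1)},\\
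\tilde h&=\frac12\sum_ja_j\log\frac{\kappa-\kappa_j}{\kappa+\kappa_j}=-\frac{p_1}\kappa-\frac{p_3}{3\kappa^3}-\cdots .
\end{align*}
These three series are odd in $\kappa$.

Open a fixed lens around $(0,1)$ such that $\operatorname{Re}\psi>0$ on its lips, and such that near $0$ the lips are given by $\arg(-\kappa^2)=\pm\pi/3$. Put $S=Y\mathsf F^{-\sigma_3}\smat10{\mp\Lambda^{-1}}1$ in the upper and lower halves of the lens, and $S=Y\mathsf F^{-\sigma_3}$ elsewhere. Then $S$ has an invertible limit at infinity. Its jumps are $i\sigma_2$ on $(0,1)$, $\smat10{\Lambda^{-1}}1$ on the lips, and $\smat1\Lambda01$ on $(1,\infty)$.

On the lips, away from $z=1$, the numbers $|\kappa_j-\kappa|/|\kappa_j+\kappa|$ are bounded above and below. So $\Lambda^{-1}=O(e^{-cL|\kappa|})$ there. On $(1,\infty)$, away from $1$, the product $e^{2\tilde h}$ is bounded by a fixed power of $1+z$. The strict variational inequality and the growth of $V$ then give $\Lambda=O((1+z)^{-cL})$.

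By Lemma \ref{diff}, the quantity we need is
\[
\omega(\kappa)=(S^{-1}\partial_\kappa S)_{11}=\tfrac12\Tr(S^{-1}\partial_\kappa S\,\sigma_3),\qquad0<\kappa<1 .
\]

\subsection{Global and local parametrices}

The global parametrix is $P=\kappa^{-\sigma_3/2}U$. It satisfies $P\sigma_3P^{-1}=\smat0{1/\kappa}\kappa0$.

Let $D_1$ be the neighbourhood of $z=1$ where $|\kappa|$ exceeds a large constant. Let $P^{\rm Ai}$ be the usual Airy parametrix in the variable $(\frac32L\tilde\psi)^{2/3}$ \cite{DKMVZ}; see also \cite[Section 9.1]{ACZ}. It has the jumps of $S$ with $\Lambda$ replaced by $e^{-2L\tilde\psi}$, and a complete expansion on $\partial D_1$ which begins with $P\big(I+(12L\tilde\psi)^{-1}(\frac16\sigma_3+i\sigma_1)\big)$. Since $Pe^{\tilde h\sigma_3}P^{-1}$ is analytic and bounded in $D_1$, the matrix $P^{(1)}=Pe^{\tilde h\sigma_3}P^{-1}P^{\rm Ai}e^{-\tilde h\sigma_3}$ has the jumps of $S$. On $\partial D_1$,
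\[
M_1:=P^{(1)}P^{-1}\sim I+\sum_{l\ge1}\frac{M_{1,l}}{L^l},\qquad
M_{1,1}=\frac1{12\tilde\psi}\mat{-\sinh2\tilde h}{\kappa^{-1}(\frac16+\cosh2\tilde h)}{\kappa(\frac16-\cosh2\tilde h)}{\sinh2\tilde h}.
\]
Each $M_{1,l}$ is analytic in $D_1$ except for a pole at $z=1$. Its Laurent coefficients in $\kappa^2$ are polynomials in $p_1,p_3,\dots$

Let $\delta=L^{-2/5}$, and let $D_0$ be either $\{|\kappa|<\delta/2\}$ or $\{|\kappa|<4\delta\}$; we shall use both choices. In the model problem take $k=L\kappa$ and $k_j=L\kappa_j$. Then $\Lambda=\Lambda_0e^{2h}$ with $h=L(\psi-\kappa)=O(L\kappa^3)$, wherever the points $-t_j$ lie. Define
\[
P^{(0)}=BL^{\sigma_3/2}\Psi e^{-h\sigma_3},\qquad B=Pe^{h\sigma_3}P^{-1}=\mat{\cosh h}{\kappa^{-1}\sinh h}{\kappa\sinh h}{\cosh h}.
\]
As $B$ is analytic in $z$, the matrix $P^{(0)}$ has the jumps of $S$ in $D_0$. Furthermore,
\begin{align}
M_0:=P^{(0)}P^{-1}&=B\,\big[L^{\sigma_3/2}\widehat\Psi L^{-\sigma_3/2}\big]B^{-1}\label{M0a}\\
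&=\kappa^{-\sigma_3/2}e^{h\sigma_1}\big[k^{\sigma_3/2}\widehat\Psi k^{-\sigma_3/2}\big]e^{-h\sigma_1}\kappa^{\sigma_3/2}.\label{M0b}
\end{align}
On $\partial D_0$ we have $h=O(L^{-1/5})$, and the bracket in \eqref{M0b} is $I+O(1/k)$. Thus $M_0=I+O(1/(k\kappa))=I+O(L^{-1/5})$ there.

Let $R=SP^{-1}$ outside the two discs and $R=S(P^{(i)})^{-1}$ in $D_i$. Then $R$ is analytic in the discs, because its singularity at $0$ is at most a power of a logarithm. Across $\partial D_i$ we have $R_{\rm in}=R_{\rm out}M_i^{-1}$. Its other jumps differ from $I$ by less than any power of $L$, in both $L^1$ and $L^\infty$.

\subsection{Expansion of $R$}

Let $\mathcal B$ be the algebra of polynomials in $p_1,p_3,\dots$ whose coefficients are continuous functions of $\bk\in\mathcal K$. Its elements are bounded. A \emph{monomial} is an expression $bL^{-l}\kappa^d\mathsf e_{ij}$, where $b\in\mathcal B$, $l\in\mathbb Z$, $d\in2\mathbb Z$ and $\mathsf e_{ij}$ is a matrix unit. Its \emph{size} is $L^{-l}|\kappa|^d$, and its \emph{order} is $o=l+d+j-i$. Orders add under multiplication, and
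\begin{equation}\label{conj}
L^{-\sigma_3/2}\big(L^{-l}\kappa^d\mathsf e_{ij}\big)L^{\sigma_3/2}=L^{-o}k^d\mathsf e_{ij}.
\end{equation}

By \eqref{M0b} and Lemma \ref{model}, $M_0^{\pm1}-I$ has a uniform asymptotic expansion in monomials on $\partial D_0$. All of them have size $O(L^{-1/5})$ there, and only finitely many exceed any given power of $L$. The monomials of the bracket in \eqref{M0a} have order $0$, and those of $B^{\pm1}-I$ have order at least $2$. So each monomial of $M_0^{-1}-I$ has the following property:
\begin{equation}\label{prop}
\text{either $o\ge2$, or $o=0$ and $d<0$.}
\end{equation}
We write $[\,\cdot\,]_{<0}$ and $[\,\cdot\,]_{>0}$ for the parts of a series with negative and with positive powers of $\kappa$.

\begin{lemma}\label{formal}
There is a formal series $\mathsf R=I+\sum_{l\ge1}L^{-l}\mathsf R_l$, where the $\mathsf R_l$ are Laurent polynomials in $\kappa^2$ over $\mathcal B$, such that $[\mathsf RM_0^{-1}]_{<0}=0$ and $[\mathsf RM_1^{-1}]_{>0}=0$. Outside the discs the monomials of $\mathsf R-I$ have size $O(L^{-1/5})$, and only finitely many exceed any given power of $L$. Moreover,
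\begin{gather}
\mathsf R_1=[M_{1,1}]_{>0}+b\kappa^{-2}\mathsf e_{12}\quad\text{for some }b\in\mathcal B,\label{R1}\\
\mathcal E:=L^{-\sigma_3/2}\,\mathsf RM_0^{-1}B\,L^{\sigma_3/2}=I+\sum_{o\ge2}L^{-o}\mathcal E_o,\label{E}
\end{gather}
where the $\mathcal E_o$ are polynomials in $k^2$ over $\mathcal B$.
\end{lemma}

\begin{proof}
The two required identities follow from the equation
\[
\mathsf R=I+[\mathsf R(I-M_0^{-1})]_{<0}+[\mathsf R(I-M_1^{-1})]_{>0},
\]
which we solve by iteration from $I$. Outside the discs, a negative power of $\kappa$ is largest on $\partial D_0$ and a positive power is largest on $\partial D_1$. Each iteration therefore reduces the maximal size of the new terms by a factor $L^{-1/5}$ at least. This gives a formal solution with the stated sizes, and these sizes allow only finitely many $d$ for each $l$.

By induction, every monomial of $\mathsf R-I$ satisfies \eqref{prop} and has $l\ge1$. Indeed, those from the first bracket satisfy \eqref{prop} and have $d\le-2$. So $l=o-d-j+i\ge1$, with equality only for $L^{-1}\kappa^{-2}\mathsf e_{12}$. Those from the second bracket have $l\ge1$ and $d\ge2$, so $o\ge2$. This also proves \eqref{R1}.

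The monomials of $\mathsf RM_0^{-1}B-I$ satisfy \eqref{prop} and have $d\ge0$. Hence they have order at least $2$, and \eqref{conj} gives \eqref{E}. Their sizes on $\partial D_0$, where $|k|\asymp L^{3/5}$, are bounded by a fixed power of $L$. So $d$ is bounded for each $o$.
\end{proof}

We now justify the series. Fix a large $K'$, and discard the terms that are $O(L^{-K'})$ from $\mathsf R$ outside the discs and from $\mathsf RM_i^{-1}$ in $D_i$. This defines a piecewise analytic function $R_*=I+O(L^{-1/5})$, and the jumps of $RR_*^{-1}$ are $I+O(L^{-K'})$. The contours are uniformly Carleson, so their Cauchy operators are uniformly bounded on $L^2$. Small norm theory \cite{DKMVZ} gives
\begin{equation}\label{small}
R=C(I+\mathcal Z)R_*,\qquad\mathcal Z=O(L^{-K'+c}),\qquad\partial_z\mathcal Z=O\big(L^{-K'+c}(1-z)^{-2}\big),
\end{equation}
for $z<0$ at distance at least a fixed multiple of $\delta^2$ from $\partial D_0$. Here $C$ is an invertible matrix independent of $z$, which has no effect on $\omega$, and $c$ is an absolute constant. Since $dz/d\kappa=-2\kappa(1-z)^2$, we have $\partial_\kappa\mathcal Z=O(\kappa L^{-K'+c})$.

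\subsection{A uniform expansion of $\omega$}

Let $\epsilon(k)=\min(k^{-\gamma},k^{-2})$. This function is integrable on $(0,\infty)$.

\begin{proposition}\label{omega}
For every $K$, uniformly for $0<\kappa<1$ and $k=L\kappa$,
\[
\omega(\kappa)=L\omega_0(k)+\sum_{l=1}^{K-1}\frac{\omega_l(\kappa)+L\Omega_l(k)}{L^l}+O\Big(\frac{1+L\epsilon(k)}{L^K}\Big).
\]
Each $\omega_l$, $l\ge1$, is an even polynomial over $\mathcal B$. Each $\Omega_l$ is a polynomial in $p_1,p_3,\dots$ whose coefficients are continuous in $(k,\bk)$ and are $O(\epsilon(k))$. Moreover $\Omega_1=0$ and
\begin{equation}\label{om1}
\omega_1(\kappa)=\frac{5c_1-3\kappa^2-12p_1^2}{72c_0}.
\end{equation}
\end{proposition}

\begin{proof}
Take $K'$ large in terms of $K$. All sums below are finite, and long enough to give the stated errors.

\emph{Outer region.} For $\kappa\ge\delta$, use the smaller disc $D_0$. Then $S=RP$, so $\omega=\frac12\Tr\big[R^{-1}\partial_\kappa R\smat0{1/\kappa}\kappa0\big]$. By \eqref{small},
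\begin{equation}\label{outer}
\omega=\omega^++\omega^-+O(L^{-K}),\qquad\omega^+=\sum_{l\ge1}L^{-l}\omega_l(\kappa),
\end{equation}
where the $\omega_l$ are even polynomials and $\omega^-$ contains only negative powers of $\kappa$. The second term of \eqref{R1} does not contribute to $\omega_1$. The $(1,2)$ and $(2,1)$ entries of $[M_{1,1}]_{>0}$ are
\[
\frac{7\kappa^2}{72c_0}\qquad\text{and}\qquad\frac{-5\kappa^4+(5c_1-12p_1^2)\kappa^2}{72c_0},
\]
which gives \eqref{om1}.

\emph{Inner region.} For $\kappa\le2\delta$, use the larger disc. Then $S=RP^{(0)}$, and we obtain
\[
\omega=L\omega_0(k)-\partial_\kappa h+\frac L{2k}\Tr\big[\mathcal E^{-1}\partial_k\mathcal E\,\Pi(k)\big]+O\big(L^{-K}(1+\epsilon(k))\big).
\]
For the error we used \eqref{small} and $\Pi=O(k^{-\gamma}+k^2)$. The factor $1/k$ is harmless, because the discarded terms are analytic in $k^2$ and so their derivatives carry a factor $k$.

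By \eqref{E} and the Taylor series of $\psi$, both $k^{-1}\mathcal E^{-1}\partial_k\mathcal E$ and $L^{-1}\partial_\kappa h$ are series in $L^{-o}$, $o\ge2$, whose coefficients are even polynomials in $k$. By Lemma \ref{model}, the product of an even polynomial with an entry of $\Pi$ is an even polynomial plus a remainder. This remainder is $O(\epsilon(k))$ and has an expansion in $k^{-2},k^{-4},\dots$ at infinity. Collecting the remainders, we get
\begin{equation}\label{inner}
\omega=\pi^++\Omega+O\big(L^{-K}(1+\epsilon(k))\big),\qquad\Omega=L\omega_0(k)+\sum_{o\ge2}L^{1-o}\Omega_o(k),
\end{equation}
where $\pi^+$ is a polynomial in $\kappa$ and the $\Omega_o$ are as stated.

\emph{Matching.} For $\kappa\ge\delta$ we have $k\ge L^{3/5}$. Hence $\Omega=\pi^-+O(L^{-K})$ there, where $\pi^-$ is a finite sum of negative powers of $\kappa$. By \eqref{outer} and \eqref{inner}, the Laurent polynomial $(\omega^+-\pi^+)+(\omega^--\pi^-)$ is $O(L^{-K})$ on $[\delta,2\delta]$. Its degree is bounded in terms of $K$. By the equivalence of norms in finite dimension, applied in the variable $\kappa/\delta$, the term containing each power of $\kappa$ is separately $O(L^{-K})$ on that interval.

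It follows that $\omega^+-\pi^+=O(L^{-K})$ for $\kappa\le2\delta$ and that $\omega^--\pi^-=O(L^{-K})$ for $\kappa\ge\delta$. Thus $\omega=\omega^++\Omega+O(L^{-K}(1+\epsilon(k)))$ on all of $(0,1)$. Finally we absorb the terms with $l\ge K$ or $o\ge K$ into the error.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general} and Corollary \ref{cor}}\label{s:proof}

Let $t_1>0$. On the negative axis $Y=S\mathsf F^{\sigma_3}$. So Lemma \ref{diff}, \eqref{F} and \eqref{chi} give
\begin{equation}\label{der}
\partial_{\kappa_j}\log H_n=a_j\Big[\partial_{\kappa_j}e_n(t_j)+L\chi(k_j;\bk)+\omega(\kappa_j)-L\omega_0(k_j)\Big].
\end{equation}
Integrate along the ray $\sigma(\kappa_1,\dots,\kappa_m)$, $0<\sigma\le1$, and insert Proposition \ref{omega}. The function $H_n$ is continuous up to $t_1=0$, by the argument for \eqref{wbound}. Since $\int_0^1k_j\epsilon(\sigma k_j)\,d\sigma\le\int_0^\infty\epsilon$, the error integrates to $O(L^{-K})$. We obtain \eqref{expansion} with
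\[
T_l=\sum_ja_j\int_0^1\big[\kappa_j\omega_l(\sigma\kappa_j)+k_j\Omega_l(\sigma k_j)\big]\,d\sigma ,
\]
where the parameters in $\omega_l$ and $\Omega_l$ are $\sigma^ip_i$ and $\sigma\bk$. As $\omega_l$ is an even polynomial, $T_l$ has the stated form. Formula \eqref{om1} gives $T_1=(5c_1p_1-p_3-4p_1^3)/(72c_0)$. The case $t_1=0$ follows by continuity.

If we let $n\to\infty$ in \eqref{expansion} and \eqref{der} with $\bk$ fixed, the functions and their derivatives in $\bk$ converge locally uniformly for $k_1>0$. Hence
\begin{equation}\label{grad}
\partial_{k_j}\log\tau(\bk)=a_j\chi(k_j;\bk)=O(1+k_j^{-\gamma}).
\end{equation}

From now on $V(x)=4x$. Then $\varrho=2/\pi$, $L=4N$, and $\int(x+t)^{-1}d\mu(x)=2(1/\kappa-1)$ with $\kappa=\sqrt{t/(1+t)}$. Integration in $t$ gives \eqref{eLag}. For all $t\ge0$ it follows that $e_n(t)=O(L\sqrt t)$ and $e_n(t)=-Lt/2+O(Lt^{3/2}+t)$. We also have $0\le\sqrt t-\kappa\le t^{3/2}/2$. So \eqref{expansion} and \eqref{grad} give, uniformly in $t$,
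\begin{align}
\log\frac{H_n(t)}{H_n(0)}&=\log\tau(L\sqrt{t_1},\dots,L\sqrt{t_m})-\frac L2\sum_ja_jt_j+O\Big(\frac{(1+L^2t_m)^{3/2}}{n^2}\Big),\label{linear}\\
\log\frac{H_n(t)}{H_n(0)}&=O(1+L\sqrt{t_m}).\label{crude}
\end{align}

Take $(a_1,a_2)=(2,\alpha)$. The substitution $\lambda=ry+Lx/n$ shows that
\[
Z_{n,\alpha}(y;r)/\widehat Z_{n,\alpha+2}=e^{-n^2ry}H_n(t_1,t_2)/H_n(0,0).
\]
For $s=nLy$ we have $L^2t_1=(r-1)s$, $L^2t_2=rs$, and $n^2ry+\frac L2(2t_1+\alpha t_2)=rs/4-ny$. Comparing \eqref{linear} at fixed $s$ and $r$ with \cite[Theorem 1.1]{ACZ} gives the first identity in \eqref{ident}. The same substitution with $m=1$ gives the second. This completes the proof of Theorem \ref{general}. Theorem \ref{main} is now \eqref{expansion} with $K=2$, and Corollary \ref{cor}(i) is \eqref{linear}.

For Corollary \ref{cor}(ii), put
\[
\mathcal R=\log\frac{\tau_{(2,\alpha)}(k_1,k_2)}{\tau_{(2)}(k_1)}-\alpha k_2+\frac{\alpha^2}2\log k_2+2\alpha\log\frac{k_1+k_2}2 .
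\]
The model problem with $k_2=\infty$ is the one with the single exponent $2$. So \eqref{grad} and \eqref{chi} give
\[
\partial_{k_2}\mathcal R=\alpha\omega_0(k_2;\bk)=O(k_2^{-2}),\qquad\partial_{k_1}\mathcal R=2\omega_0(k_1;k_1,k_2)-2\omega_0(k_1;k_1,\infty).
\]
By the first relation, $\mathcal R=C(k_1)+O(1/k_2)$ uniformly for $0<k_1\le k_2$. By the second and the continuity in Lemma \ref{model}, $C$ is constant. The estimate extends to $k_1=0$ by continuity.

To find $C$, note that $\tau_{(2,\alpha)}(k,k)=\tau_{(\alpha+2)}(k)$. We use the formula
\[
F_a(k^2)\sim\frac{G(1+a)}{(2\pi)^{a/2}}\,k^{-a^2/2}e^{-k^2/4+ak},\qquad k\to\infty,
\]
proved in \cite{Eh} for $|a|<1$ and in \cite{DKV} for $a>-1$. It gives $e^C=G(\alpha+3)(2\pi)^{-\alpha/2}$. Finally, $\tau_{(2)}(k)=e^{k^2/4}F_2(k^2)=\mathrm I_0(k)^2-\mathrm I_1(k)^2$ by \cite{FH}. \qed

\section{Proof of Theorem \ref{unique}}

Existence is part of \cite[Theorem 1.1]{ACZ}. If $\alpha=0$, every pair with $q_0\equiv0$ satisfies \eqref{PV}. We may then add any real multiple of $x^3e^{-x}$ to $q_2^2$ and set $q_1^2=1-q_2^2$, and \eqref{BC} still holds. Assume from now on that $\alpha\ne0$.

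\emph{Step 1: a Schr\"odinger operator.} As in \cite{ACZ}, let $b_j(\xi)=\frac\xi2q_j^2(\xi^2)$. Put $\mu_j=r-z_j$ and $\nu=\alpha+2>1$. By \eqref{BC}, no $b_j$ vanishes identically. The system says that $u(\xi)=(4\mathcal P_j(\xi^2)-\frac14)\xi^{-2}-r$ does not depend on $j$, that is,
\begin{equation}\label{b}
2b_jb_j''-b_j'^2+\nu_j^2=4(u+\mu_j)b_j^2\quad(j=0,1,2),\qquad b_0+b_1+b_2=\xi/2 .
\end{equation}
The $b_j$ have no common zero, so $u$ is analytic on $(0,\infty)$. For $j=0,1$ let $g_j=b_j/\nu_j$. Then \eqref{BC} gives
\[
g_j=\frac\xi{2\nu}(1+O(\xi^2)),\quad b_2\asymp\xi^{1+2\nu}\quad(\xi\to0);\qquad
g_j=\frac1{2\sqrt{\mu_j}}+O(\xi^{-1}),\quad b_2=\frac\xi2+O(1)\quad(\xi\to\infty).
\]
Let $\mathcal H=-\partial_\xi^2+u$. Near $0$ define $\varphi=\sqrt{b_2}$ and $\psi_j^\pm=\sqrt{g_j}\exp(\pm\int^\xi\frac1{2g_j})$. By \eqref{b}, $\mathcal H\varphi=0$ and $(\mathcal H+\mu_j)\psi_j^\pm=0$. Continue these solutions to $(0,\infty)$. The identities $\varphi^2=b_2$, $\psi_j^+\psi_j^-=g_j$ and $2g_j(\psi_j^\pm)'=(g_j'\pm1)\psi_j^\pm$ persist by analyticity. Thus $\psi_j^\pm\asymp\xi^{1/2\pm\nu}$ at $0$. At infinity $\psi_j^+$ grows exponentially and $\psi_j^-$ decays exponentially.

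\emph{Step 2: the behaviour of $u$.} Let $y_j=b_j'/b_j$. For $\psi=\psi_j^\pm$ we have $(\varphi^2(\psi/\varphi)')'=\mu_j\varphi\psi$. The function $\varphi^{-2}$ is integrable at neither end, while $\psi_j^+/\varphi$ is bounded at $0$ and $\psi_j^-/\varphi$ is bounded at infinity. The constants of integration therefore vanish:
\[
\varphi^2(\psi_j^+/\varphi)'=\mu_j\int_0^\xi\varphi\psi_j^+,\qquad\varphi^2(\psi_j^-/\varphi)'=-\mu_j\int_\xi^\infty\varphi\psi_j^- .
\]
The first identity gives $y_j+1/g_j-y_2=O(\xi)$ at $0$. For large $\xi$ and $v\ge0$ we have
\[
\frac{(\varphi\psi_j^-)(\xi+v)}{(\varphi\psi_j^-)(\xi)}=\exp\Big(-\sqrt{\mu_j}\,v+O\Big(\frac{1+v}\xi\Big)\Big),
\]
so the second gives $y_j-y_2=O(1/\xi)$ at infinity. Now use $\sum_jb_jy_j=\frac12$. At $0$ we find $y_0,y_1=1/\xi+O(\xi)$ and $y_2=O(1/\xi)$. At infinity every $y_j$ is $O(1/\xi)$. Finally, $\sum_jb_j''=0$ and \eqref{b} give
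\[
\xi u=-\sum_jb_j\Big(2\mu_j+\frac{y_j^2}2-\frac{\nu_j^2}{2b_j^2}\Big).
\]
Consequently
\begin{equation}\label{u}
u=(\nu^2-\tfrac14)\xi^{-2}+O(1)\quad(\xi\to0),\qquad u=O(\xi^{-2})\quad(\xi\to\infty).
\end{equation}
So $\mathcal H$ is in the limit point case at both ends, and it is self-adjoint on $L^2(0,\infty)$ with essential spectrum $[0,\infty)$. By Step 1, for $j=0,1$ the number $-\mu_j$ is not an eigenvalue, and $g_j$ is the diagonal of the kernel of $\mathcal G_j=(\mathcal H+\mu_j)^{-1}$.

\emph{Step 3: positivity.} Suppose that $\eta$ is a real eigenfunction with eigenvalue $-\mu<0$, and let $f=\eta^2$. Then $\mu\ne\mu_j$ for $j=0,1,2$. We have $f'''=4(u+\mu)f'+2u'f$, and $b_j$ satisfies the same equation with $\mu_j$. Hence
\[
(b_jf''-b_j'f'+b_j''f-4ub_jf)'=4\mu b_jf'+4\mu_jb_j'f .
\]
By \eqref{u}, $\eta$ and $\xi\eta'$ are $O(\xi^{1/2+\nu})$ at $0$ and decay exponentially at infinity. Integration gives $(\mu_j-\mu)\int b_j'f=0$, so $\int b_j'f=0$. Summing over $j$ gives $\int f=0$, a contradiction. Thus $\mathcal H\ge0$.

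It follows that $\varphi>0$. Indeed, if $\varphi(\xi_0)=0$, then $\varphi1_{(0,\xi_0)}$ would minimise the quadratic form of $\mathcal H$. It would then be an eigenfunction vanishing on a half-line, which is impossible.

\emph{Step 4: comparison.} Mark a second solution by tildes, and let $W=u-\tilde u$. By \eqref{u}, $W=O((1+\xi)^{-2})$. We treat $b_2$ by a standard convexity argument, as in \cite{BO}. With $\theta=\log(\varphi/\tilde\varphi)$ we have $(\varphi\tilde\varphi\theta')'=W\varphi\tilde\varphi$. Multiply by $2\sinh\theta$ and integrate. The boundary term $(b_2-\tilde b_2)\theta'$ vanishes at both ends by Step 2, so
\[
\int W(b_2-\tilde b_2)=-\int(b_2+\tilde b_2)\theta'^2\le0 .
\]
For $j=0,1$ the operators $|W|^{1/2}\mathcal G_j^{1/2}$ and $|W|^{1/2}\tilde{\mathcal G}_j^{1/2}$ are Hilbert--Schmidt, because $\int|W|(g_j+\tilde g_j)<\infty$. The resolvent identity gives
\[
\int W(g_j-\tilde g_j)=-\Tr(W\mathcal G_jW\tilde{\mathcal G}_j)=-N_j,\qquad N_j=\big\|\mathcal G_j^{1/2}W\tilde{\mathcal G}_j^{1/2}\big\|_{\rm HS}^2 .
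\]
Since $\mu_0>\mu_1$, the operator $\mathcal G_0^{1/2}\mathcal G_1^{-1/2}$ and its analogue with tildes are contractions. So $N_0\le N_1$. Using $\sum_j(b_j-\tilde b_j)=0$ and $\alpha>-1$, we conclude that
\[
0=\sum_j\int W(b_j-\tilde b_j)\le-2N_1-\alpha N_0\le-N_1 .
\]
Hence $W=0$. Then $g_j=\tilde g_j$ for $j=0,1$, and the two solutions coincide. \qed

\section{Proof of Theorem \ref{ratio}}\label{s:ratio}

Here $L=4n+2\alpha$, and we multiply the eigenvalues by $nL$. The joint density of the two smallest, at $s<x$, is
\[
\mathfrak p_n(s,x)=c_{n,\alpha}(sx)^\alpha(x-s)^2e^{-(s+(n-1)x)/L}\,\frac{H_{n-2}\big(0,(x-s)/L^2,x/L^2\big)}{H_{n-2}(0)},
\]
with exponents $(2,2,\alpha)$. The scale attached to $H_{n-2}$ in Theorem \ref{general} is this same $L$. The Laguerre--Selberg integral gives
\[
c_{n,\alpha}=\frac{\Gamma(n+\alpha+1)\Gamma(n+\alpha+2)}{L^{2\alpha+4}(n-1)!\,(n-2)!\prod_{j=1}^4\Gamma(\alpha+j)}\longrightarrow c_\alpha .
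\]
For $x\le n$ apply \eqref{linear}; the linear terms in the exponent add up to exactly $-x/4$. For $x>n$ apply \eqref{crude} and $\log\tau=O(1+k_m)$. For large $n$ we obtain
\begin{equation}\label{joint}
\Big|\frac{\mathfrak p_n(s,x)}{c_{n,\alpha}}-\frac{\mathfrak p(s,x)}{c_\alpha}\Big|\le\frac C{n^2}(sx)^\alpha(x-s)^2e^{-x/6},\qquad0<s<x .
\end{equation}
Integrating, we see that $\int\mathfrak p=1$ and $c_{n,\alpha}=c_\alpha+O(n^{-2})$. Thus $|\mathfrak p_n-\mathfrak p|$ obeys a bound of the same form.

Now $-Q_{n,\alpha}'(r)=r^{-2}\int_0^\infty x\,\mathfrak p_n(x/r,x)\,dx$, which equals $(r-1)^2r^{-\alpha-4}\big(\Theta(1/r)+O(n^{-2})\big)$. The function $\Theta$ is positive, and it is continuous on $[0,1]$ by dominated convergence. This proves \eqref{dens}. The statements that follow it are obtained by integration in $r$.

It remains to prove \eqref{second}. Put $f(x)=J_\alpha(\sqrt x)$ and $g=xf'$, so that $xg'=\frac14(\alpha^2-x)f$. Write $fg$ for $f(x)g(y)$, and similarly for the other products. The Bessel kernel is $\mathsf K=(fg-gf)/(x-y)$. By \cite[Section 2.1]{FT}, the scaled LUE kernel is $\mathsf K+n^{-2}\mathsf K_2+O(n^{-3})$, where
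\[
\mathsf K_2=-\tfrac1{192}\big[(\alpha^2+x+y)ff+4gg+4(fg+gf)\big].
\]
After division by $(xy)^{\alpha/2}$ this expansion is uniform on bounded sets, as one sees from the power series of the Laguerre polynomials.

In any number of variables $u_i$, let $\mathcal D_j\phi=\sum_i\partial_{u_i}(u_i^j\phi)$. Direct differentiation gives
\[
\mathcal D_1\mathsf K=\tfrac14ff,\qquad\mathcal D_1^2\mathsf K=\tfrac14(ff+fg+gf),\qquad\mathcal D_2\mathsf K=gg+\tfrac14(x+y-\alpha^2)ff .
\]
Hence $\mathsf K_2=\mathcal A\mathsf K$, with
\[
\mathcal A=-\tfrac1{48}\big[\mathcal D_2+4\mathcal D_1^2+(2\alpha^2-4)\mathcal D_1\big].
\]
Differential relations of this kind for hard edge corrections appear in \cite{FRS}. The operators $\mathcal D_j$ act on $\det[\mathsf K(u_i,u_l)]$ by the Leibniz rule. Since $\mathcal D_1\mathsf K$ has rank one, the terms of $\mathcal D_1^2\det[\mathsf K]$ with two differentiated rows vanish. So the $n^{-2}$ coefficient of each correlation function is $\mathcal A\det[\mathsf K]$.

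Let $\mathcal J_n(s,x)=\int_x^\infty\mathfrak p_n(s,x')\,dx'$, and define $\mathcal J$ from $\mathfrak p$ in the same way. In terms of the scaled correlation functions $\rho^{(n)}_l$,
\[
\mathcal J_n(s,x)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{(0,x)^l}\rho^{(n)}_{l+1}(s,u_1,\dots,u_l)\,du .
\]
Hadamard's inequality allows us to expand term by term. We get $n^2(\mathcal J_n-\mathcal J)\to\mathcal A\mathcal J$ pointwise, where $\mathcal D_j$ now stands for $\phi\mapsto\partial_s(s^j\phi)+x^j\partial_x\phi$.

On the line $x=rs$ we have
\[
\mathcal D_1\phi=\frac d{ds}\big(s\phi(s,rs)\big),\qquad\mathcal D_2\mathcal J=\frac d{ds}\big(s^2\mathcal J(s,rs)\big)-r(r-1)s^2\mathfrak p(s,rs).
\]
By \eqref{grad}, both $\mathcal J(s,rs)$ and $s\frac d{ds}\mathcal J(s,rs)$ are $O(s^\alpha e^{-s/6})$. The total derivatives therefore integrate to zero. Since $Q_{n,\alpha}(r)=\int_0^\infty\mathcal J_n(s,rs)\,ds$, formula \eqref{second} follows from \eqref{joint} by dominated convergence. \qed

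\end{document}
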